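# A short proof of the de Thélin–Vigny inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Thélin and Vigny bounded from below the dimension of a positive closed current whose support carries a measure of large entropy for a meromorphic surface map. We give a short proof of both their theorems, in a stronger pointwise form and without Pesin theory. It rests on Kingman's theorem and on Fubini's theorem. In a separate section we sharpen their first inequality.

## 1. Results

Let $(X,\omega)$ be a compact connected Kähler surface, and let $f:X\dashrightarrow X$ be a dominant meromorphic map with indeterminacy set $I$. Put
$$\lambda_n=\int_X (f^n)^*\omega\wedge\omega,\qquad d_1=\lim_n\lambda_n^{1/n}\ge 1,\qquad \delta(x)=\min\{1,\operatorname{dist}(x,I)\}.$$
Throughout, $\nu$ is an ergodic invariant probability measure with $\log\delta\in L^1(\nu)$. Its entropy is $h$, and its Lyapunov exponents are $\chi_1\ge\chi_2\ge-\infty$. "Almost every" refers to $\nu$.

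For a finite measure $\mu$, let $\underline d_\mu(x)$ and $\overline d_\mu(x)$ be the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. By monotonicity, they can be computed along any geometric sequence of radii. Let $S$ be a positive closed $(1,1)$-current on $X$. We write $\underline d_S(x)$ and $\overline d_S(x)$ for the dimensions of the measure $S\wedge\omega$.

### Known results

**Theorem (de Thélin–Vigny [dTV, Theorems 1 and 2]).** *Assume that the topological degree of $f$ exceeds $d_1$ and that $h>\log d_1$. Let $\Lambda\subset\operatorname{supp}S$ satisfy $\nu(\Lambda)=1$, and put $\overline d_S=\sup_{x\in\Lambda}\overline d_S(x)$. Let $\underline d_\nu$ be a number such that $\underline d_\nu(x)\ge\underline d_\nu$ almost everywhere. Then*
$$\chi_1\overline d_S-2\chi_2\ge h-\log d_1
\qquad\text{and}\qquad
\chi_1(\overline d_S-\underline d_\nu)\ge2\chi_2-\log d_1 .\tag{1}$$

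The original proof works in Pesin charts on the natural extension. It uses forward and backward graph transforms, the coarea formula, the Brin–Katok theorem, separated sets and regularization of currents. The cases $\chi_1>\chi_2$ and $\chi_1=\chi_2$ are treated separately.

For holomorphic endomorphisms of $\mathbb P^2$, Berteloot and Dupont [BD, §4.3] derive the dimension bound more quickly from their distortion theorem. That theorem linearizes inverse branches, and is itself built on the Oseledets–Pesin reduction. Dupont and Rogue [DR] obtain directional versions on $\mathbb P^2$ using normal forms.

### What is new

Our main contribution is the proof, in §2, of the following statement.

**Theorem A.** *If $h>0$, then $\chi_1>0$, and for almost every $x$,*
$$\chi_1\,\underline d_S(x)-2\chi_2+\log d_1\ \ge\ \chi_1\,\underline d_\nu(x)\ \ge\ h.\tag{2}$$
*The same inequalities hold with $\overline d_S(x)$ and $\overline d_\nu(x)$.*

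Since $\overline d_S\ge\underline d_S(x)$ for $x\in\Lambda$, both inequalities (1) follow by evaluating (2) at one typical point of $\Lambda$. Theorem A is stronger than (1): it bounds the lower dimension at almost every point, and it assumes nothing about the topological degree or the support of $S$.

We keep the guiding idea of [dTV, §3], which is to integrate $S\wedge(f^n)^*\omega$ over balls of radius about $e^{-n\chi_1}$. Two observations replace the machinery listed above.

1. Since $S$ is positive, it suffices to bound $\|Df^n\|$ and $\|(Df^n)^{-1}\|$ on these balls. The suprema of these norms over dynamical balls are submultiplicative, so Kingman's theorem controls them directly. No invariant directions, adapted charts or inverse branches are needed.
2. By Fubini's theorem, around a $\nu$-typical point no measure of mass one is much heavier than $\nu$. This replaces all counting of separated sets, and gives a pointwise conclusion although $S$ is not invariant.

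Defining exponents by suprema over dynamical balls is an idea of Kifer [K]. Dynamical balls with a log-integrable radius come from Mañé [M1]. The second inequality in (2) is classical for smooth maps; we prove it here for meromorphic maps.

In §3, which is not needed for Theorem A, we replace the term $2\chi_2$ in the first inequality of (1) by $2\chi_1$.

**Theorem B.** *If $\chi_2>0$, then for almost every $x$,*
$$\underline d_S(x)\ge 2+\frac{h-\log d_1}{\chi_1}.$$

Positivity of $\chi_2$ is part of the setting of [dTV], where it is quoted from [dT, D]. De Thélin and Vigny show that a current with $\overline d_S=2$ on its support carries no measure with $h>\log d_1$ and $\chi_1=\chi_2$. They ask whether the condition $\chi_1=\chi_2$ can be removed [dTV, §2], and Theorem B removes it. A directional answer on $\mathbb P^2$ was given in [DR]. The companion question on pluripolar sets was answered by Bianchi and He [BH].

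### Tools

Apart from basic facts about currents and the resolution of indeterminacies by blow-ups, §2 uses three classical results.

* **Kingman's theorem** (see [R, §1]). Suppose that $\varphi_{n+m}\le\varphi_n+\varphi_m\circ f^n$ and that $\varphi_1$ is bounded above by an integrable function. Then $\varphi_n/n\to\inf_m\frac1m\int\varphi_m\,d\nu$ almost everywhere. This contains Birkhoff's theorem. In particular, $\frac1n\varphi\circ f^n\to0$ almost everywhere when $\varphi\in L^1(\nu)$.

* **The Shannon–McMillan–Breiman theorem** (see [W, Ch. 4]). For a finite Borel partition $\mathcal P$, let $\mathcal P(x)$ be the atom containing $x$, and put $\mathcal P_n(x)=\{y: f^jy\in\mathcal P(f^jx)\text{ for }0\le j<n\}$. Then $-\frac1n\log\nu(\mathcal P_n(x))\to h_\nu(f,\mathcal P)$ almost everywhere. Moreover, $h_\nu(f,\mathcal P)\to h$ along any increasing sequence of finite partitions that generates the Borel sets.

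* **Łojasiewicz's inequality** [Ł]. Locally, the modulus of a holomorphic function is at least a positive constant times a power of the distance to its zero set.

We also use the standard formulas for the exponents:
$$\chi_1=\inf_n\frac1n\int\log\|Df^n\|\,d\nu,\qquad \chi_1+\chi_2=\int\log|\det Df|\,d\nu.\tag{3}$$
They apply because $\log^+\|Df\|$ is integrable, by (5) below. In dimension two, $\|A^{-1}\|=\|A\|/|\det A|$. So if $\chi_2>-\infty$, then
$$-\chi_2=\inf_n\frac1n\int\log\|(Df^n)^{-1}\|\,d\nu.\tag{4}$$

## 2. Proof of Theorem A

We write the proof for $\chi_2>-\infty$. If $\chi_2=-\infty$, the first inequality in (2) is trivial. The remaining assertions then follow from the same proof, omitting everything that concerns inverse derivatives or the number $\kappa$.

**Lemma 1.** *There is a Borel function $\rho:X\to[0,1]$ with $\log\rho\in L^1(\nu)$ such that, whenever $\rho(x)>0$, the map $f$ is holomorphic on $B(x,\rho(x))$ and satisfies $\|(Df)^{\pm1}\|\le1/\rho(x)$ there.*

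*Proof.* Let $\pi:Y\to X$ be a composition of blow-ups over $I$ such that $g=f\circ\pi$ is holomorphic. Fix a Hermitian metric on $Y$. The functions $a=|\det D\pi|$ and $b=|\det Dg|$ are bounded and Lipschitz on $Y$. We also view them as functions on $X\setminus I$.

Since $a$ vanishes only over $I$, Łojasiewicz's inequality gives $a\ge\delta^p/C$ for some $p\ge1$. By Cramer's rule, $\|(D\pi)^{-1}\|\le C\delta^{-p}$ and $\|(Dg)^{-1}\|\le C/b$. Hence, on $X\setminus I$,
$$\|Df\|\le C\delta^{-p},\qquad \|(Df)^{-1}\|\le C/b,\tag{5}$$
and the local Lipschitz constant of $b$ is at most $C\delta^{-p}$.

Put $\rho=c\,b\,\delta^p$, extended by $0$ on $I$. If $c>0$ is small enough, then $\delta\ge\delta(x)/2$ and $b\ge b(x)/2$ on $B(x,\rho(x))$, and (5) gives the required bounds. The function $\log b=\log a+\log|\det Df|$ is integrable by (3), so $\log\rho$ is integrable. (If $\chi_2=-\infty$, take $\rho=c\,\delta^p$.) ∎

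Let $\rho$ be any function with the properties in Lemma 1. Almost every $x$ satisfies $\rho(f^jx)>0$ for all $j\ge0$. For such $x$ and for $0<t\le1$, define
$$B_n^t(x)=\{y:\ \operatorname{dist}(f^jy,f^jx)<t\rho(f^jx)\ \text{ for }0\le j<n\},\qquad B_0^t(x)=X.$$
Each condition ensures that the next iterate of $y$ is defined. Thus $B_n^t(x)$ is an open neighbourhood of $x$ on which $f^n$ is holomorphic.

**Lemma 2.** *Let $\chi>\max(\chi_1,0)$ and $\kappa<\chi_2$. There is $t\in(0,1]$ such that, for almost every $x$ and all large $n$,*
$$B(x,e^{-n\chi})\subset B_n^t(x),\qquad\text{and}\qquad (f^n)^*\omega\ge e^{2n\kappa}\omega\ \text{ on }B_n^t(x).$$

*Proof.* Put
$$L_n^\pm(x)=\sup_{y\in B_n^t(x)}\|(Df^n(y))^{\pm1}\|.$$
These functions are measurable, since $y$ may be restricted to a fixed countable dense set. If $y\in B_{n+m}^t(x)$, then $y\in B_n^t(x)$ and $f^ny\in B_m^t(f^nx)$. The chain rule and Lemma 1 therefore give
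$$L_{n+m}^\pm(x)\le L_n^\pm(x)\,L_m^\pm(f^nx),\qquad L_1^\pm\le1/\rho.\tag{6}$$
By Kingman's theorem, almost everywhere,
$$\frac1n\log L_n^\pm\longrightarrow\ell^\pm(t):=\inf_m\frac1m\int\log L_m^\pm\,d\nu .$$

As $t\downarrow0$, the function $L_m^\pm$ decreases to $\|(Df^m)^{\pm1}\|$. Exchange the infima over $t$ and $m$, and use monotone convergence, which (6) justifies. By (3) and (4), we get $\ell^+(t)\downarrow\chi_1$ and $\ell^-(t)\downarrow-\chi_2$.

Fix $t$ with $\ell^+(t)<\chi$ and $\ell^-(t)<-\kappa$. For almost every $x$ and all large $n$,
$$L_n^+(x)\le e^{n\chi},\qquad L_n^-(x)\le e^{-n\kappa}.\tag{7}$$
The second bound says that $|Df^n(y)v|\ge e^{n\kappa}|v|$ for all $y\in B_n^t(x)$ and $v\in T_yX$. This is the asserted inequality of forms.

For the inclusion, choose $\chi'$ with $\max(\ell^+(t),0)<\chi'<\chi$. Since $\frac1j\log\rho(f^jx)\to0$, there is $K(x)<\infty$ such that $L_j^+(x)\le K(x)e^{j\chi'}\rho(f^jx)$ for all $j\ge0$. Hence, for large $n$,
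$$e^{-n\chi}L_j^+(x)<t\rho(f^jx)\qquad(0\le j<n).$$
Let $B=B(x,e^{-n\chi})$. Suppose that $B\subset B_j^t(x)$ for some $j<n$, as is the case for $j=0$. For $y\in B$, the mean value inequality along a minimizing geodesic from $x$ to $y$ gives
$$\operatorname{dist}(f^jy,f^jx)\le e^{-n\chi}L_j^+(x)<t\rho(f^jx).$$
So $B\subset B_{j+1}^t(x)$, and by induction $B\subset B_n^t(x)$. ∎

Let $\sigma_n$ be the positive measure $S\wedge(f^n)^*\omega$ on the open set where $f^n$ is holomorphic, extended by zero to $X$.

**Lemma 3.** *We have $\sigma_n(X)\le C\lambda_n$, with $C$ independent of $n$.*

*Proof.* Write $S=\alpha+dd^cu$ with $\alpha$ smooth and $u$ quasi-plurisubharmonic. Choose $C$ with $\alpha\le C\omega$. Let $\pi:Y\to X$ resolve the indeterminacies of $f^n$, and put $g=f^n\circ\pi$.

The current $\pi^*S=\pi^*\alpha+dd^c(u\circ\pi)$ is positive, because its local potentials are plurisubharmonic functions composed with $\pi$. The form $g^*\omega$ is smooth, closed and semipositive. By Stokes' formula,
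$$\sigma_n(X)\le\int_Y\pi^*S\wedge g^*\omega=\int_Y\pi^*\alpha\wedge g^*\omega\le C\int_Y\pi^*\omega\wedge g^*\omega=C\lambda_n.\qquad∎$$

**Lemma 4.** *Let $\mu_n$ be finite positive measures on $X$, and let $r_n>0$. For almost every $x$ and all large $n$,*
$$\mu_n(B(x,r_n))\le n^2\,\mu_n(X)\,\nu(B(x,2r_n)).$$

*Proof.* If $x\in B(y,r_n)$, then $B(y,r_n)\subset B(x,2r_n)$. By Fubini's theorem,
$$\int\frac{\mu_n(B(x,r_n))}{\nu(B(x,2r_n))}\,d\nu(x)=\int\left(\int_{B(y,r_n)}\frac{d\nu(x)}{\nu(B(x,2r_n))}\right)d\mu_n(y)\le\mu_n(X).$$
So the $n$-th inequality fails on a set of $\nu$-measure at most $n^{-2}$. The Borel–Cantelli lemma concludes the proof. ∎

**Proof of Theorem A.** Fix $\chi>\max(\chi_1,0)$ and $\kappa<\chi_2$, and put $r_n=e^{-n\chi}$. All limits of parameters are taken along sequences, so only countably many null sets are discarded.

*The second inequality.* For each $z\in X$, Fubini's theorem shows that $x\mapsto\log|\operatorname{dist}(x,z)-s|$ is $\nu$-integrable for Lebesgue-almost every $s>0$. So the topology of $X$ has a countable basis of balls $B(z_i,s_i)$ with this property. Let $\mathcal P$ be the partition generated by the first $k$ of them. Replace $\rho(x)$ by
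$$\min\Big\{\rho(x),\ \min_{i\le k}|\operatorname{dist}(x,z_i)-s_i|\Big\}.$$
The properties in Lemma 1 still hold, and now $B(x,\rho(x))\subset\mathcal P(x)$. By Lemma 2, for almost every $x$ and large $n$,
$$B(x,r_n)\subset B_n^t(x)\subset\mathcal P_n(x).\tag{8}$$
The Shannon–McMillan–Breiman theorem gives $\chi\,\underline d_\nu(x)\ge h_\nu(f,\mathcal P)$. Letting $k\to\infty$, we get $\chi\,\underline d_\nu(x)\ge h$.

Lemma 4, applied to the volume measure, shows that $\overline d_\nu(x)\le4$ almost everywhere. Hence every $\chi>\max(\chi_1,0)$ satisfies $\chi\ge h/4>0$, which forces $\chi_1>0$. Letting $\chi\downarrow\chi_1$ gives $\chi_1\underline d_\nu(x)\ge h$.

*The first inequality.* By the positivity of $S$ and Lemmas 2, 3 and 4, for almost every $x$ and large $n$,
$$e^{2n\kappa}\,(S\wedge\omega)(B(x,r_n))\ \le\ \sigma_n(B(x,r_n))\ \le\ Cn^2\lambda_n\,\nu(B(x,2r_n)).$$
Apply $-\frac1n\log$ and take lower limits:
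$$\chi\,\underline d_S(x)-2\kappa\ \ge\ \chi\,\underline d_\nu(x)-\log d_1 .$$
Upper limits give the same inequality for the upper dimensions. Finally, let $\chi\downarrow\chi_1$ and $\kappa\uparrow\chi_2$. ∎

This completes the proof of both theorems of de Thélin and Vigny.

## 3. Proof of Theorem B

The estimate $(f^n)^*\omega\ge e^{2n\kappa}\omega$ sees only the weakest expansion. To avoid this loss, we transport a potential of $S$ instead. Local potentials along inverse branches are also used, for another purpose, in [BH].

Write $\mathbb B_r$ for the ball of radius $r$ about $0$ in $\mathbb C^2$.

**Lemma 5.** *Let $R$ be a positive closed $(1,1)$-current of mass at most $m$ on $\mathbb B_2$. Let $F:\mathbb B_2\to\mathbb B_1$ be holomorphic, with $F(\mathbb B_1)\supset\mathbb B_\tau$ for some $0<\tau\le1/2$. Then the mass of $F^*R$ on $\mathbb B_1$ is at most $Cm\log(1/\tau)$, where $C$ is an absolute constant.*

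*Proof.* By the standard local estimate [DS, Proposition A.16], we can write $R=dd^cv$ on $\mathbb B_{3/2}$, with $v$ plurisubharmonic and $\|v\|_{L^1(\mathbb B_{3/2})}\le Cm$. The submean inequality gives $v\le Cm$ on $\mathbb B_1$. After subtracting this bound and enlarging $C$, we have $v\le0$ on $\mathbb B_1$ and $\sup_{\mathbb B_{1/2}}v\ge-Cm$.

Since $\sup_{\mathbb B_r}v$ is a convex function of $\log r$, it follows that
$$\sup_{\mathbb B_\tau}v\ge-Cm\,\frac{\log(1/\tau)}{\log2}.$$
So $w=v\circ F$ is a nonpositive subharmonic function on $\mathbb B_2$, and $w(z_0)\ge-C'm\log(1/\tau)$ at some point $z_0\in\mathbb B_1$.

Let $\Gamma>0$ be the Green function of $\mathbb B_2\subset\mathbb R^4$. The Riesz decomposition gives $-w(z_0)\ge\int\Gamma(z_0,\cdot)\,\Delta w$. Since $\Gamma$ has a positive lower bound on $\mathbb B_1\times\mathbb B_1$, this bounds the mass of $dd^cw=F^*R$ on $\mathbb B_1$ as claimed. ∎

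**Proof of Theorem B.** Keep $\chi,\mathcal P,\rho,t$ and $L_n^\pm$ from §2, taking $\kappa=0$. Fix $\varepsilon>0$ and put $s_n=e^{-\varepsilon n}$. Below, $x$ is a typical point and $n$ is large.

*Step 1: an inverse branch.* By (7), the function $M=\sup_{k\ge0}L_k^-$ is finite almost everywhere. By (6), $1\le M\le(M\circ f)/\rho$. So $\log M-\log M\circ f$ is bounded above by an integrable function, and its Birkhoff averages
$$\tfrac1n(\log M-\log M\circ f^n)$$
converge almost everywhere in $[-\infty,\infty)$. By invariance of $\nu$ they tend to $0$ in measure, so their limit is $0$. Thus $M(f^jx)/\rho(f^jx)$ grows subexponentially in $j$, and for large $n$,
$$s_nM(f^jx)\le\tfrac t2\,\rho(f^jx)\qquad(0\le j<n).\tag{9}$$

The map $f^n$ is a local biholomorphism on $B_n^t(x)$. Let $\gamma$ be a path in $B_n^t(x)$ starting at $x$, such that $f^n\circ\gamma$ has length less than $s_n$. Then $f^j\circ\gamma$ lies in $B_{n-j}^t(f^jx)$, so its length is at most $s_nM(f^jx)$. By (9), $\gamma$ stays in
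$$\{y:\ \operatorname{dist}(f^jy,f^jx)\le\tfrac t2\rho(f^jx)\ \text{ for }0\le j<n\},$$
which is a compact subset of $B_n^t(x)$.

Therefore every radius of $V=B(f^nx,s_n)$ lifts in full to a path starting at $x$. These lifts define a holomorphic inverse branch $G:V\to B_n^t(x)$ of $f^n$, with $G(f^nx)=x$. By (7), $\|DG\|\le1$.

*Step 2: the mass of $G^*S$.* By (8), the current $G^*S$ on $V$ has mass
$$\int_VG^*S\wedge\omega=\sigma_n(G(V))\le\sigma_n(\mathcal P_n(x)).$$
Summing over the atoms of $\mathcal P_n$ gives
$$\int\frac{\sigma_n(\mathcal P_n(x))}{\nu(\mathcal P_n(x))}\,d\nu(x)\le\sigma_n(X).$$
By Lemma 3 and the Borel–Cantelli lemma, the mass of $G^*S$ is therefore at most
$$m_n=Cn^2\lambda_n\,\nu(\mathcal P_n(x)).$$

*Step 3: rescaling.* Put $\tau_n=e^{-n(\chi+2\varepsilon)}$. Take holomorphic charts centred at $x$ and at $f^nx$ from a fixed finite atlas, so that their sizes and bi-Lipschitz constants are uniform. Choose $c>0$, independent of $n$, such that the coordinate ball of radius $2cs_n$ at $f^nx$ lies in $V$. In these charts, set
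$$F(z)=\frac{f^n(\tau_nz)}{cs_n},\qquad z\in\mathbb B_2 .$$

By (7) and (8), $|F|\le C\tau_ne^{n\chi}/s_n=Ce^{-\varepsilon n}$. So $F(\mathbb B_2)\subset\mathbb B_1$ for large $n$.

Since $\|DG\|\le1$, we have $f^n(B(x,r))\supset B(f^nx,r)$ for $r\le\tau_n$. So $F(\mathbb B_1)$ contains $\mathbb B_{\tau_n/(Cs_n)}$, and hence contains $\mathbb B_{\tau_n}$ for large $n$.

Let $R$ be the pull-back of $G^*S$ by $z\mapsto cs_nz$. Its mass on $\mathbb B_2$ is at most $Cm_n/s_n^2$. By analytic continuation, $G\circ f^n=\mathrm{id}$ on the coordinate ball of radius $2\tau_n$ at $x$. So $F^*R$ is the pull-back of $S$ by $z\mapsto\tau_nz$. Lemma 5 now gives
$$\tau_n^{-2}\,(S\wedge\omega)(B(x,\tau_n/C))\le C\,m_n\,s_n^{-2}\log(1/\tau_n).$$

Apply $-\frac1n\log$ and use the Shannon–McMillan–Breiman theorem:
$$(\chi+2\varepsilon)\,(\underline d_S(x)-2)\ge h_\nu(f,\mathcal P)-\log d_1-2\varepsilon .$$
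Finally, let $\varepsilon\downarrow0$, $\chi\downarrow\chi_1$ and $h_\nu(f,\mathcal P)\to h$. ∎

**Sharpness.** Let $f=(g_1,g_2)$ on $\mathbb P^1\times\mathbb P^1$, where $g_1,g_2$ are rational maps of the same degree $d\ge2$. Let $\mu_1,\mu_2$ be their measures of maximal entropy, labelled so that their exponents satisfy $\chi_1\ge\chi_2$. Take $\nu=\mu_1\otimes\mu_2$, and let $S$ be the pull-back of $\mu_1$ by the first projection. Then $h=2\log d$ and $d_1=d$. By Mañé's formula [M2], $\mu_1$ has pointwise dimension $\log d/\chi_1$ almost everywhere, so $\underline d_S(x)=2+\log d/\chi_1$. Thus equality holds in Theorem B, including when $\chi_1>\chi_2$.
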